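\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\BM}{H^{\rm BM}}

\begin{document}

\title[Nilpotent Toda lattices and mapping degrees]{BETTI NUMBERS OF NILPOTENT TODA LATTICES FROM A MAPPING DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toda lattice, real Peterson variety, Weyl group invariants}

\begin{abstract}
This paper gives a short proof of the theorem of Casian and Kodama on the
rational cohomology of the compactified isospectral varieties of nilpotent
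Toda lattices, for all real split simple Lie algebras. We show that each
incidence number of the cell decomposition is, up to sign, twice the degree
of the polynomial map which expresses the invariants of a Weyl group through
those of a parabolic subgroup. This degree is a quotient of two Poincar\'e
polynomials evaluated at $-1$. The three patterns of Betti numbers then
follow from one exact sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\mathfrak g$ is a real split simple Lie algebra of rank $l$, with
split Cartan subalgebra $\mathfrak h$, positive roots $\Delta^+$, simple roots
$\Pi=\{\alpha_1,\dots,\alpha_l\}$ and Weyl group $W$. The Chevalley generators
are $e_{\pm\alpha_i}$ and $h_{\alpha_i}=[e_{\alpha_i},e_{-\alpha_i}]$, and
$\mathcal B^\pm=\mathfrak h\oplus\mathcal N^\pm$ are the two Borel subalgebras.
We write $G$ for the real points of the adjoint group, and $B^\pm,N^\pm$ for
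the corresponding subgroups. A subset $K\subseteq\Pi$ is identified with its
Dynkin subdiagram, and $i\in K$ means $\alpha_i\in K$. It determines a
semisimple subalgebra $\mathfrak g_K$, with its own $\Delta_K^+$, $N_K^\pm$ and
$W_K$. We put
\[
e_K=\sum_{i\in K}e_{\alpha_i},\qquad C_0=e_\Pi,\qquad
W_K(q)=\sum_{w\in W_K}q^{\ell(w)} .
\]

\subsection{The nilpotent Toda lattice}
The phase space of the Toda lattice consists of the Jacobi elements
\[
L=C_0+b+\sum_{i=1}^l a_ie_{-\alpha_i},\qquad
b=\sum_{i=1}^l b_ih_{\alpha_i},\qquad (a,b)\in\R^{2l}.
\]
Let $I=(I_1,\dots,I_l)$ be the Chevalley invariants of $\mathfrak g$. The
nilpotent isospectral variety $Z=Z(0)_\R$ is the set of Jacobi elements with
$I(L)=0$. Each $L\in Z$ equals $\Ad(n)C_0$ for a unique $n\in N^-$, and the
companion embedding \cite{FH} is $c_0(L)=n^{-1}B^+$. As in
\cite[Section 1.1]{CK}, the compactified variety is
\[
\tilde Z(0)_\R=\overline{c_0(Z)}\subset G/B^+ .
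\]
Our purpose is to prove the following result.

\begin{Theorem}[Casian and Kodama {\cite[Section 8.4]{CK}}]\label{main}
The Poincar\'e polynomial $\sum_k\dim H^k(\tilde Z(0)_\R;\Q)\,t^k$ is
\[
\begin{array}{ll}
1+t & \text{for $A_l$, $D_l$ with $l$ odd, and $E_6$},\\[2pt]
1+t+t^{l-1}+t^l & \text{for $D_l$ with $l$ even, $E_7$ and $E_8$},\\[2pt]
1+2t+\dots+2t^{l-1}+t^l\quad & \text{for $B_l$, $C_l$, $F_4$ and $G_2$}.
\end{array}
\]
In the first case the rational cohomology is that of the type $A_l$ Schubert
variety $V_l=\overline{N^+s_1\cdots s_lB^+/B^+}$.
\end{Theorem}

The only earlier proof that we know is the one in \cite{CK}. There the
incidence numbers are signed counts of the faces of a polytope which survive
in a nilpotent limit. They are determined type by type, from $\tau$-functions,
Painlev\'e divisors, lists of Weyl group elements and the relation
$\partial^2=0$. Spectral sequences then give the cohomology; the details of this
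last step are omitted for $D_l$ with $l$ even, $E_l$ and $F_4$.

We keep the cells of \cite{CK}, and compute all incidence numbers at once in
the coordinates $(a,b)$. An open part of each cell is a regular level set of the
invariants of a Levi subalgebra. Its orientation comes from a volume form with
simple poles along the walls $a_i=0$ (Section \ref{orientation}). So the two
sides of a wall contribute equally to the boundary, and passing to the
invariants of the smaller Levi subalgebra contributes a mapping degree
(Section \ref{complex}). Section \ref{betti} computes the homology of the
resulting complex in every type. No result of \cite{CK} is used.

\subsection{Classical facts on the invariants}
We use the following facts, which hold for every split semisimple algebra and
hence for each $\mathfrak g_K$. Gradients refer to the Killing form $(\,,)$.
\begin{itemize}
\item[(F1)] The map $n\mapsto\Ad(n)C_0$ is an isomorphism of $N^-$ onto the
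variety $\{L\in C_0+\mathcal B^-\mid I(L)=0\}$ \cite[Theorem 1.2]{K78}.
\item[(F2)] The centralizer of $C_0$ in $\mathfrak g$ is an abelian subalgebra
of $\mathcal N^+$ with basis $\nabla I_1(C_0),\dots,\nabla I_l(C_0)$
\cite{K59,K63}.
\item[(F3)] The restrictions of the $I_j$ to $\mathfrak h$ freely generate the
$W$-invariant polynomials. The map $I:\mathfrak h_{\mathbb C}\to\mathbb C^l$ is
onto, its fibers are the $W$-orbits, and its Jacobian is a nonzero multiple of
$\prod_{\alpha\in\Delta^+}\alpha$. The degrees $d_j=\deg I_j$ satisfy
$W_\Pi(q)=\prod_j(1+q+\dots+q^{d_j-1})$ (see \cite{K63} and \cite[Chapter 3]{H}).
\end{itemize}

\section{The subsystems and the Bruhat cells}

In this section we recall the cell decomposition. It goes back to Peterson
(see \cite{K96}, \cite{Ba} and \cite[Appendix A]{GMS}), and we include the usual
proof because we work over $\R$. Put
\[
\mathcal H=\mathcal B^+\oplus\bigoplus_{i=1}^l\R e_{-\alpha_i},\qquad
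X=\{\,gB^+\mid\Ad(g^{-1})C_0\in\mathcal H\,\}.
\]
Thus $X$ is the real locus of the Peterson variety.

\begin{Definition}
For $K\subseteq\Pi$, let $X_K$ be the set of $gB^+\in X$ such that the
coefficient of $e_{-\alpha_i}$ in $\Ad(g^{-1})C_0$ is nonzero exactly for
$i\in K$. Put also
\[
P_K=\{\,(a,b)\in\R^{2l}\mid a_i\ne0\iff i\in K\,\},\qquad Z_K=Z\cap P_K .
\]
\end{Definition}

The set $X_K$ is well defined because $B^+$ acts diagonally on
$\mathcal H/\mathcal B^+$. Its closure lies in $\bigcup_{J\subseteq K}X_J$.
In \cite{CK} this subsystem is labeled by the complement, as
$\langle\Pi\setminus K\rangle$.

\begin{Proposition}\label{cells}
Let $U_K$ be the centralizer of $e_K$ in $N_K^+$, and let $w_K$ be the longest
element of $W_K$.
\begin{itemize}
\item[a)] $X_K=U_Kw_KB^+/B^+\cong U_K\cong\R^{|K|}$.
\item[b)] The map $c_0$ identifies $Z$ with an open subset of $X$, and $Z_K$ with
a dense open subset of $X_K$. In particular $\tilde Z(0)_\R=X$.
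\end{itemize}
\end{Proposition}

\begin{proof}
a) Let $uwB^+\in X$ with $u\in N^+$ and $w\in W$. Every simple root vector
occurs in $\Ad(u^{-1})C_0$, so $w^{-1}\Pi\subset\Delta^+\cup(-\Pi)$. Let $K$ be
the set of simple roots made negative by $w^{-1}$. Then $w^{-1}w_K$ maps $K$ onto
the set of simple roots $K'=-w^{-1}K$. For $\alpha\in\Pi\setminus K$, the root
$w^{-1}\alpha$ is positive and outside the span of $K'$, and $w^{-1}w_K\alpha$
differs from it by an element of that span. So $w^{-1}w_K\alpha$ is positive too,
and $w=w_K$.

We may now take $u\in N_K^+$, and it is then unique. For $j\notin K$, the vector
$\Ad(uw_K)^{-1}e_{\alpha_j}$ lies in $\mathcal N^+$. On the roots of
$\mathfrak g_K$, the element $w_K$ changes the sign of the height. Hence
$uw_KB^+\in X$ if and only if $\Ad(u^{-1})e_K=e_K$, and then the point lies in
$X_K$. Finally $U_K\cong\R^{|K|}$ by (F2).

b) By (F1), $c_0$ identifies $Z$ with $X\cap N^-B^+/B^+$, and $Z_K$ with a
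Zariski open subset of $X_K$. To see that this subset is not empty, let
$h=\sum_{i\in K}c_ih_{\alpha_i}$ be the sum of the positive coroots of
$\mathfrak g_K$, and let $f=\sum_{i\in K}c_ie_{-\alpha_i}$. Then
$\Ad(\exp f)C_0=C_0-h-f$ lies in $Z_K$.
\end{proof}

\section{Toda flows and the orientation of the cells}\label{orientation}

Here we write $Z_K$ as a regular level set, and compare its orientation with
that of $X_K$.

\subsection{The invariants of a subsystem}
The Levi subalgebra $\mathfrak l_K=\mathfrak h+\mathfrak g_K$ is the direct sum of
$\mathfrak g_K$ and its center. Its invariants are freely generated by the
Chevalley invariants of $\mathfrak g_K$ and the coordinates $b_j$, $j\notin K$.
Let $F_K:\mathfrak l_K\to\R^l$ be the map given by these $l$ generators. After
changing the sign of one of them if necessary, (F3) gives
\begin{equation}\label{jacobian}
\operatorname{Jac}\bigl(F_K|_{\mathfrak h}\bigr)=c_K\prod_{\alpha\in\Delta_K^+}\alpha,
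\qquad c_K>0 .
\end{equation}
For $J\subseteq K$ there is a unique polynomial map $\varphi_{KJ}:\R^l\to\R^l$
with $F_K=\varphi_{KJ}\circ F_J$ on $\mathfrak l_J$.

\begin{Lemma}\label{degree}
The map $\varphi=\varphi_{KJ}$ is proper, $\varphi^{-1}(0)=\{0\}$, and
\[
\deg\varphi=\frac{W_K(q)}{W_J(q)}\bigg|_{q=-1}.
\]
\end{Lemma}

\begin{proof}
For $x\in\mathfrak h$, (F3) shows that the complex fiber of $\varphi$ over
$F_K(x)$ consists of the points $F_J(wx)$, $w\in W_K$. All of them are real.
Taking $x=0$ gives $\varphi^{-1}(0)=\{0\}$. Since $\varphi$ is weighted
homogeneous, it is proper.

Now take $x$ strictly dominant. The fiber is listed without repetition by the
shortest representatives $w$ of the cosets in $W_J\backslash W_K$. For these $w$
we have $\alpha(wx)>0$ for all $\alpha\in\Delta_J^+$. By \eqref{jacobian} and the
chain rule, the Jacobian of $\varphi$ at $F_J(wx)$ is nonzero, with sign
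$(-1)^{\ell(w)}$. The sum of $q^{\ell(w)}$ over these representatives is the
polynomial $W_K(q)/W_J(q)$.
\end{proof}

\begin{Remark}
Knight, Swaminathan and Tseng \cite{KST} computed an arithmetic refinement of
this degree, using the cohomology rings of partial flag varieties.
\end{Remark}

We regard $F_K$ also as a map $\R^{2l}\to\R^l$, by evaluating it at
\[
L_K=e_K+b+\sum_{i\in K}a_ie_{-\alpha_i}\in\mathfrak l_K .
\]
Let $J\subseteq K$. On $P_J$ we have $L_K=L_J+e_{K\setminus J}$. Choose
$x\in\mathfrak h$ with $\alpha_i(x)=0$ for $i\in J$ and $\alpha_i(x)=-1$ otherwise.
Then $\Ad(\exp sx)L_K\to L_J$ as $s\to\infty$, so $F_K(L_K)=F_K(L_J)$. This means
that
\begin{equation}\label{factor}
F_K=\varphi_{KJ}\circ F_J\quad\text{on }P_J .
\end{equation}
Applied to the pair $K\subseteq\Pi$, together with
$\varphi_{\Pi K}^{-1}(0)=\{0\}$, this gives
\[
Z_K=P_K\cap F_K^{-1}(0).
\]

\subsection{The orientation}
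For $K=\{i_1<\dots<i_k\}$ we orient $P_K$ by the form
\[
\Omega_K=\frac{da_{i_1}}{a_{i_1}}\wedge\dots\wedge\frac{da_{i_k}}{a_{i_k}}
\wedge db_1\wedge\dots\wedge db_l .
\]
The set $Z_K$ is disconnected in general, so the next Lemma compares the
orientations of its components. Its proof rests on the Hamiltonian form of the
Toda flows \cite{K79}.

\begin{Lemma}\label{orient}
Zero is a regular value of $F_K|_{P_K}$, and the orientation of $Z_K$ as a level
set is the restriction of an orientation of $X_K$.
\end{Lemma}

\begin{proof}
The case $K=\emptyset$ is trivial. If $n\in N^-$ and $n^{-1}B^+\in X_K$, then $n$
lies in the parabolic subgroup $B^+W_KB^+$, and hence in $N_K^-$. So
$Z_K\subset X_K$ is the same as the inclusion into the top cell for
$\mathfrak g_K$. The linear components $b_j$, $j\notin K$, of $F_K$ merely cut out
the phase space of $\mathfrak g_K$. We may therefore assume $K=\Pi$, with
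$\mathfrak g$ semisimple and $F_K=I$.

By (F2) and Proposition \ref{cells}, the elements $\nabla I_j(C_0)$ generate vector
fields $\xi_1,\dots,\xi_l$ which form a frame on all of $X_\Pi$. We compute
$\xi_j$ at a point $L=\Ad(n)C_0$ of $Z_\Pi$. Put
$y=\nabla I_j(L)=\Ad(n)\nabla I_j(C_0)$, and split it as $y_-+y_0+y_+$ along
$\mathcal N^-\oplus\mathfrak h\oplus\mathcal N^+$. The flow line is
$n^{-1}\exp(sy)B^+$, which agrees to first order with $n^{-1}\exp(sy_-)B^+$. Since
$[y,L]=0$, we get
\[
\dot L=-[y_-,L]=[y_0+y_+,L].
\]
Thus $\dot a_i=-\alpha_i(y_0)a_i$ and $\dot b_i=y_ia_i$, where $y_i$ is the
coefficient of $e_{\alpha_i}$ in $y$. With $\kappa_i=(e_{\alpha_i},e_{-\alpha_i})$
we also have
\[
\frac{\partial I_j}{\partial a_i}=(y,e_{-\alpha_i})=\kappa_iy_i,\qquad
\frac{\partial I_j}{\partial b_i}=(y,h_{\alpha_i})=\kappa_i\alpha_i(y_0).
\]
Hence, on the tangent space of $P_\Pi$ at $L$,
\[
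\omega(\xi_j,\cdot)=dI_j,\qquad\text{where}\quad
\omega=\sum_{i=1}^l\kappa_i\,db_i\wedge\frac{da_i}{a_i}.
\]
The form $\omega$ is nondegenerate and the $\xi_j$ are independent, so the $dI_j$
are independent.

Choose tangent vectors $\eta_k$ with $dI_j(\eta_k)=\delta_{jk}$. Then
$\omega(\xi_j,\eta_k)=\delta_{jk}$, and $\omega(\xi_j,\xi_k)=dI_j(\xi_k)=0$ because
$\xi_k$ is tangent to $Z_\Pi$. So
$\omega^l(\xi_1,\dots,\xi_l,\eta_1,\dots,\eta_l)$ is a nonzero number which does not
depend on $L$. As $\omega^l$ is a constant multiple of $\Omega_\Pi$, the frame
$(\xi_j)$ is everywhere positive or everywhere negative for the orientation of
the level set.
\end{proof}

From now on $X_K$ carries the orientation given by Lemma \ref{orient}.

\section{The incidence numbers of the chain complex}\label{complex}

We use Borel--Moore homology $\BM_*$ of locally compact semialgebraic sets (see
\cite[Chapter IX]{Iv} and \cite[Section 19.1]{Fu}). An oriented manifold $S$ has a
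fundamental class $[S]$. For $S'$ closed in $S$ there is a boundary map
$\partial:\BM_n(S\setminus S')\to\BM_{n-1}(S')$, which commutes with restriction
to open subsets of $S$.

Let $u$ be the standard generator of $H^l(\R^l,\R^l\setminus\{0\})$. For a
polynomial map $F:S\to\R^l$, the cap product with $F^*u$ is a homomorphism
\[
F^!:\BM_n(S)\longrightarrow\BM_{n-l}\bigl(S\cap F^{-1}(0)\bigr).
\]
It has three standard properties:
\begin{itemize}
\item[(T1)] If $S$ is an oriented manifold and $0$ is a regular value of $F$, then
$F^![S]$ is the fundamental class of the oriented level set.
\item[(T2)] $\partial F^!=\pm F^!\partial$, with a sign depending only on $n$ and $l$.
\item[(T3)] If $\varphi:\R^l\to\R^l$ is proper and $\varphi^{-1}(0)=\{0\}$, then
$(\varphi\circ F)^!=(\deg\varphi)\,F^!$.
\end{itemize}
Indeed, in (T1) the class $F^*u$ is the Thom class of the level set, (T2) is the
Leibniz rule for the cap product with a cocycle, and (T3) is the identity
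$\varphi^*u=(\deg\varphi)\,u$.

The skeleta $X^{(k)}=\bigcup_{|K|\le k}X_K$ are compact and semialgebraic. Hence
\[
H_*(X^{(k)},X^{(k-1)})=\bigoplus_{|K|=k}\BM_*(X_K)=\bigoplus_{|K|=k}\mathbb Z\,[X_K]
\]
is concentrated in degree $k$. As for a CW complex, these groups form a chain
complex which computes $H_*(X;\mathbb Z)$. The coefficient of $[X_J]$ in
$\partial[X_K]$ is zero unless $J=K\setminus\{\alpha_i\}$ for some $i\in K$. In that
case it is given by the boundary map for the closed subset $X_J$ of $X_K\cup X_J$.

\begin{Theorem}\label{incidence}
Let $\nu(K,i)=|\{j\in K\mid j<i\}|$. Up to a sign depending only on $|K|$,
\[
\partial[X_K]=2\sum_{i\in K}(-1)^{\nu(K,i)}\,
\frac{W_K(q)}{W_{K\setminus\{\alpha_i\}}(q)}\bigg|_{q=-1}\,[X_{K\setminus\{\alpha_i\}}] .
\]
\end{Theorem}

\begin{proof}
Let $J=K\setminus\{\alpha_i\}$ and $\nu=\nu(K,i)$. Since $Z_J$ is not empty, the
coefficient of $[X_J]$ can be read off in the open subset $Z_K\cup Z_J$ of
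$X_K\cup X_J$. By \eqref{factor} and Lemma \ref{degree}, this subset is the zero
set of $F_K$ in the manifold $P_K\cup P_J$.

In that manifold $P_J$ is the wall $a_i=0$, and
$\Omega_K=(-1)^\nu\,d\log|a_i|\wedge\Omega_J$. The function $|a_i|$ increases away
from the wall on both sides, so both sides induce the same boundary orientation.
Thus $\partial[P_K]=\pm2(-1)^\nu[P_J]$. Now (T1)--(T3), Lemma \ref{orient} and
\eqref{factor} give
\begin{align*}
\partial[Z_K]=\partial F_K^![P_K]
&=\pm2(-1)^\nu\,F_K^![P_J]\\
&=\pm2(-1)^\nu\deg\varphi_{KJ}\;F_J^![P_J]
=\pm2(-1)^\nu\deg\varphi_{KJ}\;[Z_J],
\end{align*}
with signs $\pm$ depending only on dimensions. Lemma \ref{degree} completes the
proof.
\end{proof}

\begin{Example}
$\mathfrak{sl}(2,\R)$: Here $Z$ is the parabola $a+b^2=0$, and $X$ is a circle.
On the wall $a=0$ the invariant is $b\mapsto b^2$, of degree $0$.

$\mathfrak{sl}(3,\R)$: The quotient of Poincar\'e polynomials is $1+q+q^2$, so both
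incidence numbers of the top cell are $\pm2$, as for the Klein bottle.

For $A_l$ the quotients are Gaussian binomial coefficients, and we recover
\cite[Proposition 5.1]{CK}. For $D_l\supset D_{l-1}$ with $l$ odd, and for
$E_6\supset D_5$, we recover the values $4$ and $6$ of \cite[Section 8.3]{CK}.
\end{Example}

\begin{Remark}
Without the factor $2$, the formula of Theorem \ref{incidence} is the
differential of Salvetti's complex \cite{S} for the Artin group of $W$ with
trivial coefficients (see also \cite[Section 2]{Ca}). So $\tilde Z(0)_\R$ and the
Artin group have the same homology over $\mathbb Z[1/2]$. This explains why the
polynomials of Theorem \ref{main} are those which Brieskorn \cite{Br} found for
Artin groups; they are tabulated in \cite{FV}. The next section does not use
these results.
\end{Remark}

\section{Betti numbers for all real split simple Lie algebras}\label{betti}

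We now take rational coefficients. Let $\mathcal C(K)$ be the subcomplex spanned
by the $[X_J]$ with $J\subseteq K$. Up to signs of the basis vectors, it depends
only on the diagram $K$. We write $H_*(K)$ for its homology and $p(K)$ for the
Poincar\'e polynomial of $H_*(K)$. We have to find $p(\Pi)$.

\subsection{The edges of the graph}
As in \cite{CK}, an edge $K\Rightarrow J$ means that $[X_J]$ occurs in
$\partial[X_K]$. Let $\mu(K)$ be the number of even degrees of $W_K$. By (F3), it
is the order of vanishing of $W_K(q)$ at $q=-1$. So for
$J=K\setminus\{\alpha_i\}$, Theorem \ref{incidence} says that
\begin{equation}\label{edge}
K\Rightarrow J\quad\text{if and only if}\quad\mu(K)=\mu(J).
\end{equation}
The function $\mu$ is additive over connected components. The table of degrees
\cite[Section 3.7]{H} gives
\[
\mu(A_n)=\lceil n/2\rceil,\qquad\mu(D_{2m+1})=2m,\qquad\mu(E_6)=4,
\]
and $\mu(K)=|K|$ for all other connected diagrams. We use the conventions
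$A_0=\emptyset$, $B_1=C_1=A_1$, $D_2=A_1\times A_1$ and $D_3=A_3$.

Call $K$ \emph{even} if $\mu(K)=|K|$. From \eqref{edge} we read off:
\begin{itemize}
\item[(E1)] If $K$ is even, then $[X_K]$ is a cycle.
\item[(E2)] There are edges $A_n\Rightarrow A_1\times A_{n-2}$ for $n\ge2$,
$A_4\Rightarrow A_3$ and $E_6\Rightarrow D_5$.
\item[(E3)] There is exactly one edge from $D_{2m+1}$, and it goes to $D_{2m}$.
\end{itemize}
For (E3), note that the target must be even, and that deleting any other node
leaves a component $A_n$ with $n\ge2$ or a component $D_n$ with $n$ odd.

\subsection{Removing an end node}
For $A_1$, $B_2=C_2$ and $G_2$ all subsets are even. Then $p(\Pi)=(1+t)^l$, as
claimed. In the other cases we label the diagram so that $\alpha_1$ is an end
node joined to $\alpha_2$ by a single line. In types $D$ and $E$ we number
$\alpha_1,\alpha_2,\dots$ along a longest arm toward the branch node, and in type
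$F_4$ we take $\alpha_1$ long. Put $\Pi'=\Pi\setminus\{\alpha_1\}$.

If $\Pi$ is not of type $A$, let $M$ be the smallest connected subdiagram which
contains $\alpha_1$ and is not of type $A$. In types $B,C,D$ we have $M=\Pi$, and
we put $\Lambda=\Pi\setminus\{\alpha_2\}$. In types $E,F$ we have $|M|=l-1$, and
we put $\Lambda=M$. The diagrams are as follows:
\[
\begin{array}{c|ccccccc}
\Pi & B_l & C_l & D_l & F_4 & E_6 & E_7 & E_8\\ \hline
\Pi' & B_{l-1} & C_{l-1} & D_{l-1} & C_3 & D_5 & E_6 & E_7\\
\Lambda & A_1\times B_{l-2} & A_1\times C_{l-2} & A_1\times D_{l-2} & B_3 & D_5 & D_6 & D_7
\end{array}
\]
Let $\mathcal Q$ be the quotient complex of $\mathcal C(\Pi)$ with the two
generators $[X_\Pi]$ and $[X_\Lambda]$. In type $A$ put $\mathcal Q=0$.

\begin{Lemma}\label{sequence}
The projection $\mathcal C(\Pi)/\mathcal C(\Pi')\to\mathcal Q$ induces an
isomorphism on homology. Hence there is an exact sequence
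\[
\cdots\longrightarrow H_k(\Pi')\longrightarrow H_k(\Pi)\longrightarrow
H_k(\mathcal Q)\overset{\delta}{\longrightarrow}H_{k-1}(\Pi')\longrightarrow\cdots .
\]
\end{Lemma}

\begin{proof}
The cells which span the kernel $\mathcal R$ come in pairs $K$,
$K\setminus\{\alpha_2\}$, where $K$ contains $\alpha_1$ and $\alpha_2$ and does not
contain $M$. In types $E,F$ there are two more cells,
$\Pi\setminus\{\alpha_2\}$ and $M\setminus\{\alpha_2\}$.

The pairs span a subcomplex $\mathcal R_0$. In each pair, the component of $K$
through $\alpha_1$ is of type $A_n$, with $\alpha_1,\alpha_2$ as its first two
nodes. So $K\Rightarrow K\setminus\{\alpha_2\}$ by (E2), and this is the only
term of $\partial[X_K]$ which does not contain $\alpha_2$. Thus $\mathcal R_0$ is
the mapping cone of an isomorphism, and it is acyclic.

The two remaining cells are also joined by an edge. Apart from the common
component $\{\alpha_1\}$, it is
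\[
A_2\Rightarrow A_1,\qquad A_4\Rightarrow A_3,\qquad D_5\Rightarrow D_4,\qquad
E_6\Rightarrow D_5
\]
for $F_4$, $E_6$, $E_7$, $E_8$ respectively. So $\mathcal R/\mathcal R_0$ is
acyclic too.
\end{proof}

\begin{Remark}
Induction on an end node and the edge $A_n\Rightarrow A_1\times A_{n-2}$ both
appear in \cite{CK}. For Artin groups, related filtrations are used in
\cite{DPSS,Ca}, and pairings of cells whose Poincar\'e polynomials vanish to the
same order are used in \cite{PS}.
\end{Remark}

\subsection{Proof of Theorem \ref{main}}
We apply Lemma \ref{sequence} and induction on $l$. We write $\Lambda'$ for the
set $\Lambda$ of the diagram $\Pi'$, whose first node is $\alpha_2$.

\smallskip
\emph{Types $A_l$ and $E_6$.} Here $H_*(\mathcal Q)=0$; for $E_6$ this is the edge
$E_6\Rightarrow D_5$. So $p(\Pi)=p(\Pi')=1+t$.

\smallskip
\emph{Types $B_l$, $C_l$, $F_4$, $E_7$, and $D_l$ with $l$ even.} Both $\Pi$ and
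$\Lambda$ are even, so both cells are cycles and $\delta=0$. Therefore
\begin{equation}\label{split}
H_*(\Pi)=H_*(\Pi')\oplus\Q[X_\Lambda]\oplus\Q[X_\Pi].
\end{equation}
Thus $p(\Pi)=p(\Pi')+t^{l-1}+t^l$, which is the stated polynomial in each case.

\smallskip
\emph{Type $E_8$.} The cell $[X_\Pi]$ is a cycle. By (E3), $\partial[X_\Lambda]$
is a nonzero multiple of $[X_{\Lambda'}]$, which generates $H_6(E_7)$ by
\eqref{split}. So
\[
p(E_8)=p(E_7)-t^6+t^8=1+t+t^7+t^8 .
\]

\emph{Type $D_l$ with $l\ge5$ odd.} By \eqref{split}, the homology of $\Pi'$ in
degrees above $1$ has the basis $[X_{\Pi'}]$, $[X_{\Lambda'}]$, where
$\Lambda'=\Pi\setminus\{\alpha_1,\alpha_3\}$. We claim that both classes vanish in
$H_*(\Pi)$. For the first this is (E3). For the second, the diagram
$\Pi\setminus\{\alpha_3\}=A_2\times D_{l-3}$ has exactly two edges, to $\Lambda'$
and to $\Pi\setminus\{\alpha_2,\alpha_3\}$. The latter cell is a boundary, since by
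(E3) it is the target of the only edge from $\Lambda=A_1\times D_{l-2}$. This
proves the claim. As $\dim H_*(\mathcal Q)\le2$, the map $\delta$ is injective and
its image is spanned by these two classes. Hence $p(\Pi)=1+t$.

\smallskip
\emph{The Schubert variety $V_l$.} Let $v_1,\dots,v_{l+1}$ be the standard basis
of $\R^{l+1}$. The variety $V_l$ consists of the complete flags with
$V^i\subset\langle v_1,\dots,v_{i+1}\rangle$ for $1\le i\le l$. Choose a unit
normal $n_i$ to $V^i$ in that space, and put $n_0=v_1$. The condition
$V^{i-1}\subset V^i$ says that
\[
n_i=\cos\theta_i\;v_{i+1}+\sin\theta_i\;n_{i-1},\qquad\theta_i\in\R/2\pi\mathbb Z .
\]
So $V_l$ is the quotient of an $l$-torus by the sign changes of the $n_i$.
Changing the sign of $n_i$ adds $\pi$ to $\theta_i$ and, if $i<l$, negates
$\theta_{i+1}$. The invariant part of the exterior algebra on
$d\theta_1,\dots,d\theta_l$ is spanned by $1$ and $d\theta_1$. Thus $V_l$ also has
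Poincar\'e polynomial $1+t$. \qed

\end{document}
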